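\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\kb}{\overline{k}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Osh}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ep}{\epsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\yseq}{\{y_i\}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[The exceptional set in Roth's theorem for varieties]{Okounkov bodies and the exceptional set in Roth's theorem for arbitrary varieties}
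\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKinnon and Roth bounded the rate at which rational points approach an algebraic point $x$ of an $n$-dimensional projective variety $X$, outside an unspecified exceptional subvariety. We show that their Schmidt type bound holds, with no loss in the exponent, outside a single hypersurface section of degree at most $7n^4\deg X$. The linear growth in $\deg X$ is optimal. We deduce this from a new approximation theorem, with best possible constants, for sequences lying on subvarieties of a given dimension. We also prove the boundary case of their simultaneous approximation theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field, let $X\subset\PP^N_k$ be a geometrically irreducible variety of dimension $n\geq1$ and degree $e$, and put $L=\Osh_X(1)$. Approximation theorems on $X$ typically assert that the rational points which come too close to a target lie on a proper subvariety. Such a theorem has two ingredients, an exponent and an exceptional set. This paper concerns the second, when the target is a point $x\in X(\kb)$.

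Fix a place $v$ of $k$, extended to $\kb$, with distance function $d_v$, and let $H$ be the height attached to $L$. For a sequence $\yseq$ of distinct points of $X(k)$ converging to $x$, McKinnon and Roth \cite{MR} define $\alpha_x(\yseq,L)$ as the infimum of those $\gamma$ for which $d_v(x,y_i)^\gamma H(y_i)$ is bounded. It is $\infty$ for other sequences. The infimum over all sequences is $\alpha_x(L)$.

\head{Approximation on $\PP^n$.}
By Schmidt's theorem, a sequence in $\PP^n(k)$ with $\alpha_x(\yseq,L)<\frac{n}{n+1}$ eventually lies in the smallest $k$-linear space through $x$, and that space is proper. So one exceptional set works all the way up to the critical constant, and it lies in a hyperplane however complicated $x$ may be. Vojta \cite{Vo} proved that in the general subspace theorem, too, the exceptional set can be fixed before the error term $\delta$ in the exponent, the number field, and the set of places.

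\head{Approximation on $X$.}
Let $\ep_x(L)$ be the Seshadri constant, let $\beta_x(L)$ be the asymptotic mean order of vanishing at $x$ of sections of $L$, and set
\[
\omega_x(L)=\left(\frac{e}{\mult_xX}\right)^{1/n}.
\]
Then $\beta_x(L)\geq\frac{n}{n+1}\omega_x(L)\geq\frac n{n+1}\ep_x(L)$ by \cite[Corollary 4.2]{MR}, an estimate also found by Salberger. Using the theorem of Faltings and W\"ustholz \cite{FW}, McKinnon and Roth prove that for each $b<\beta_x(L)$ there is a proper subvariety outside which $\alpha_x(\yseq,L)\geq b$. They deduce their Schmidt type theorem: either $\alpha_x(L)\geq\frac n{n+1}\ep_x(L)$, or $\alpha_x(L)$ is computed on a proper subvariety. Induction then gives their Roth type theorem $\alpha_x(L)\geq\frac12\ep_x(L)$ \cite[Theorems 5.1, 6.2, 6.3]{MR}.

The subvariety is a base locus of sections of $mL$, where $m$ grows as $b\to\beta_x(L)$, and no bound for its degree is given. The introduction of \cite{MR} also states a version in which one subvariety works up to the constant $\frac n{n+1}\ep_x(L)$ itself. For $n\geq 2$ the argument given there yields this only when $\beta_x(L)>\frac n{n+1}\ep_x(L)$. The later extensions to other targets by Ru and Wang \cite{RW}, Ru and Vojta \cite{RV}, and Heier and Levin \cite{HL} all choose the exceptional set after $\delta$. The quantitative theorem of Evertse and Ferretti \cite[Theorem 2.1]{EF} does bound the degrees of the exceptional hypersurfaces, but by a multiple of $1/\delta$, and its bound for their number also grows as $\delta\to0$.

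\head{Roth theorems.}
Our main result is that an arbitrary variety behaves like $\PP^n$. By a \emph{hypersurface section of degree $D$} we mean the zero set on $X$ of a form of degree $D$, with coefficients in $k$, which does not vanish identically on $X$.

\head{Theorem (\ref{thm:schmidt}, ``uniform Schmidt type''):}
{\em For every $x\in X(\kb)$ there is a hypersurface section $Z$ of degree at most $7n^4e$ such that, for every place $v$ and every $\delta>0$, only finitely many $y\in X(k)\setminus Z$ satisfy
\[
d_v(x,y)<H(y)^{-\left(\frac{n+1}{n\,\omega_x(L)}+\delta\right)}.
\]}

The bound on the degree does not involve $\delta$, $k$, $v$, or $x$, and $X$ may have any singularities. For every $n\geq2$ there are examples, with $e$ arbitrarily large, in which $Z$ must have degree at least $e/3$ (Proposition \ref{prop:degree}).

By induction on dimension, either $\alpha_x(L)\geq\frac23\ep_x(L)$, or $\alpha_x(L)$ is computed on a rational curve of degree at most $(7n^4e)^{2^{n-1}}$. Hence if $X$ is not uniruled, the constant $\frac12$ of the Roth type theorem improves to $\frac23$ at every algebraic point of a dense open set (Corollary \ref{cor:roth}). In \cite[Corollary 6.6]{MR} this is obtained for points lying on no rational curve at all. On a K3 surface, for instance, that is not an open condition.

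\head{Sequences on subvarieties.}
The theorem holds because of a gap: outside a hypersurface section of bounded degree, sequences which are not Zariski dense obey a strictly better bound. We determine this bound exactly.

\head{Theorem (\ref{thm:central} and Proposition \ref{prop:sharp}):}
{\em Let $1\leq r<n$, $0<\theta<1$, and $x\in X(\kb)$. There is a hypersurface section $Z$ of degree at most $2ne/\theta+2e$ such that every sequence in $X(k)\setminus Z$ which lies on a subvariety of dimension at most $r$ satisfies
\[
\alpha_x(\yseq,L)\geq(1-\theta)\left(\frac r{r+1}\right)^{r/n}\omega_x(L).
\]
For all $n$ and $r$ the constant $(\frac r{r+1})^{r/n}$ is best possible, even if $Z$ is allowed to be any proper closed subset.}

\medskip
For comparison, applying the Schmidt type theorem of \cite{MR} on the subvariety gives $\frac r{r+1}\ep_x(L)$. For sequences on curves, $\frac12\ep_x(L)$ is thus replaced by $2^{-1/n}\omega_x(L)$.

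\head{Simultaneous approximation.}
The central result of \cite{MR}, Theorem 5.1, treats several places $v$ at once, with exponents $\lambda_v$ satisfying $\sum\beta_{x_v}(L)\lambda_v>1$. Equality is allowed there only for curves. We allow it in every dimension (Theorem \ref{thm:boundary}), and we prove the following analogue of Vojta's refinement.

\head{Theorem (\ref{thm:product}):}
{\em Let $\Sigma\subset X(\kb)$ be finite. There is a proper closed subset $Z$ such that for every finite extension $K/k$, every finite set $S$ of places of $K$, every choice of $x_v\in\Sigma$ for $v\in S$, and every $\delta>0$, only finitely many $y\in X(K)\setminus Z$ satisfy
\[
\prod_{v\in S}d_v(x_v,y)^{\omega_{x_v}(L)}<H(y)^{-\left(\frac{n+1}n+\delta\right)}.
\]}

\head{What is not proved.}
One would like a degree bound with $\beta_x(L)$ in place of $\frac n{n+1}\omega_x(L)$, and we have not obtained one. At that threshold we show that a single exceptional set suffices (Theorem \ref{thm:boundary}), and that none is needed unless $x$ lies on a hypersurface section of degree at most $4ne^{n-1}$ (Proposition \ref{prop:general}). We give no degree bounds in the simultaneous theorems. As in Roth's theorem, the finitely many solutions outside $Z$ are not found effectively.

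\head{Remarks on the proof.}
Suppose that an $r$-dimensional subvariety $V$ carries a good approximating sequence. Expanding sections of $mL$ in the directions normal to $V$ cuts $H^0(X,mL)$ into linear series on $V$. In the limit these are $r$-dimensional slices of an Okounkov body \cite{KK,LM}. The subspace theorem on $V$ bounds the mean order of vanishing at $x$ on each slice of small normal order. Gr\"unbaum's inequality then says that a proportion $(\frac r{r+1})^r$ of each such slice has small order at $x$. But $X$ does not have that many sections of small order at $x$. So some sections vanish to large order along $V$, and in fact along any finite number of such $V$ at once. A vanishing theorem converts these into a form of bounded degree.

Several tools are borrowed. Applying the subspace theorem to filtered linear series goes back to \cite{FW} and to Corvaja and Zannier \cite{CZ}. Differentiating sections along a subvariety is familiar from the product theorem and from \cite{EKL}. Lemma \ref{lem:nadel} adapts the argument of Bombieri, Skoda, Waldschmidt, and Esnault--Viehweg presented in \cite[\S10.1]{PAG}. Centroid inequalities for Okounkov bodies are a common tool in K-stability.

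\head{Organization of the paper.}
Sections \ref{sec:generic} and \ref{sec:diff} contain the arithmetic and the geometric preliminaries. The theorem on subvarieties is proved in \S\ref{sec:central}, and its consequences for one place in \S\ref{sec:roth}. Simultaneous approximation is treated in \S\ref{sec:simul}, and the examples are in \S\ref{sec:examples}.

\head{Notation and conventions.}
Absolute values $\|\cdot\|_v$, distances, and heights are normalized relative to the field of the approximating points, as in \cite{MR}. Places are always extended to $\kb$. A sequence is an infinite sequence of distinct points. Since $\alpha$, $\beta$, $\ep$, and $\omega$ are homogeneous in $L$, an ample $\QQ$-bundle is handled by passing to a very ample multiple. We often drop $L$ from the notation.

We write $R=\bigoplus R_m$ and $R(V)$ for the homogeneous coordinate rings of $X$ and of a subvariety $V$. A bar denotes extension of scalars to $\kb$. For a form $u$ of degree $m$ and a point $y$ with coordinates $\mathbf y$, put $|u(y)|_v=\|u(\mathbf y)\|_v/\|\mathbf y\|_v^m$.

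The order $\ord_x$ is the $\mm_x$-adic order, and $F^t_x$ denotes the forms with $\ord_x\geq t$. For a nonzero subspace $W\subset\Rb_m$ put
\[
\mu_x(W)=\frac1{\dim W}\sum_{j\geq1}\dim(W\cap F_x^j).
\]
This is the mean order of a basis adapted to the filtration. The function
\[
f_x(\gamma)=\lim_{m\to\infty}\frac{\dim(\Rb_m\cap F_x^{\gamma m})}{\dim\Rb_m}
\]
is the relative volume function of \cite[\S4]{MR}. It is continuous and nonincreasing, and we write $[0,\tau_x]$ for its support in $\RR_{\geq0}$. Every nonzero $s\in\Rb_m$ has $\ord_xs\leq\tau_xm$, and $\beta_x=\int_0^\infty f_x=\lim\mu_x(\Rb_m)/m$. By \cite[Lemma 4.1]{MR} and the remark following it,
\begin{equation}\label{eq:f}
f_x(\gamma)\geq1-(\gamma/\omega_x)^n,\qquad\text{with equality for }0\leq\gamma\leq\ep_x.
\end{equation}
Also $\omega_x\geq\ep_x\geq1$. A second subscript, as in $f_{x,V}$ or $\omega_{x,V}$, means that the invariant is computed on $V$. We have $\ep_{x,V}\geq\ep_x$.

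\section{Approximation by generic sequences}\label{sec:generic}

A sequence is \emph{generic} in an irreducible variety $V$ if it lies in $V$ and has only finitely many terms in each proper closed subset of $V$. By noetherian induction, every sequence in $X(k)$ has a subsequence which is generic in some $k$-subvariety $V$ of positive dimension. Such a $V$ is geometrically irreducible, because its $k$-points are dense \cite[Lemma 2.17]{MR}.

Passing to a subsequence does not increase $\alpha_x(\yseq,L)$, so lower bounds need only be proved for generic sequences. If $\alpha_x(\yseq,L)<\alpha$, then $d_v(x,y_i)\leq H(y_i)^{-1/\alpha}$ for large $i$. Conversely, this inequality implies $\alpha_x(\yseq,L)\leq\alpha$.

\begin{lemma}\label{lem:subspace}
Let $\yseq\subset V(k)$ be generic in $V$, and let $W\subset R(V)_m$ be a $k$-subspace of dimension $M\geq1$. For each $v$ in a finite set $S$ of places, let $u_{v,1},\dots,u_{v,M}$ be a basis of $\overline W$ with $|u_{v,j}(y_i)|_v\leq H(y_i)^{-c_{v,j}+o(1)}$. Then $\sum_{v,j}c_{v,j}\leq mM$.
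\end{lemma}

\begin{proof}
Let $\mathbf y$ be coordinates of $y_i$, and let $\mathbf z\in k^M$ be the vector of values at $\mathbf y$ of a fixed basis of $W$. For each $v$, the $u_{v,j}(\mathbf y)$ are independent linear forms in $\mathbf z$ with algebraic coefficients. Given $\eta>0$, the subspace theorem \cite[Theorem 7.2.2]{BG} states that, for $\mathbf z$ outside finitely many proper subspaces,
\[
\prod_{v\in S}\prod_j\|u_{v,j}(\mathbf y)\|_v\gg H(\mathbf z)^{-M-\eta}\prod_{v\in S}\|\mathbf z\|_v^M
=H(\mathbf z)^{-\eta}\prod_{v\notin S}\|\mathbf z\|_v^{-M}.
\]
By genericity this applies for all large $i$. We have $\|\mathbf z\|_v\leq C_v\|\mathbf y\|_v^m$, with $C_v=1$ for almost all $v$. Hence $\prod_{v,j}|u_{v,j}(y_i)|_v\gg H(y_i)^{-m(M+\eta)}$. Now let $i\to\infty$ and then $\eta\to0$.
\end{proof}

Near $x$, the distance $d_v(x,\cdot)$ is comparable to the largest absolute value of a set of generators of $\mm_x$ \cite[Lemma 2.6]{MR}. Thus $|u(y_i)|_v\ll d_v(x,y_i)^{\ord_xu}$. Using adapted bases in the lemma, we recover the basic inequality of \cite{MR}.

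\begin{corollary}\label{cor:beta}
Let $\yseq\subset V(k)$ be generic in $V$, and suppose that $d_v(x_v,y_i)\leq H(y_i)^{-\lambda_v+o(1)}$ with $\lambda_v>0$ for all $v\in S$. Then every $x_v$ lies on $V$, and $\sum_v\lambda_v\mu_{x_v}(\overline W)\leq m$ for every nonzero $k$-subspace $W\subset R(V)_m$. In particular $\sum_v\lambda_v\beta_{x_v,V}\leq1$.
\end{corollary}

The function $\ord_x$ is not additive in general. We replace it by a linear function of a valuation, chosen according to the way the sequence approaches $x$. By a \emph{valuation} on $\Rb(V)$ we mean a map $b$ from the nonzero homogeneous elements to $\NN^r$ with two properties: $b(uu')=b(u)+b(u')$, and on each subspace $W\subset\Rb(V)_m$ it takes exactly $\dim W$ values, elements with distinct values being linearly independent.

\begin{lemma}\label{lem:valuation}
Let $\yseq\subset V(k)$ be generic in $V$, let $r=\dim V$, and suppose that $d_v(x,y_i)\leq H(y_i)^{-1/\alpha}$ with $\alpha>0$. After passing to a subsequence, there are a valuation $b$ on $\Rb(V)$ and a nonzero $\rho\in\RR^r_{\geq0}$ such that:
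\begin{enumerate}
\item[(a)] $|u(y_i)|_v\leq H(y_i)^{-\rho\cdot b(u)+o(1)}$ for every nonzero form $u$;
\item[(b)] $\rho\cdot b(u)\geq\ord_x(u)/\alpha$ for every nonzero form $u$;
\item[(c)] the pairs $(\deg u,b(u))$ generate $\ZZ^{r+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a projective resolution $\widetilde V\to V_{\kb}$ on which $\mm_x$ generates the ideal of a divisor with simple normal crossing support. It is defined over a finite extension $K$ of $k$, and all but finitely many $y_i$ lift uniquely to $\widetilde V(K)$. By compactness we may assume that the lifts converge to some $y_\infty\in\widetilde V(K_v)$, which lies over $x$.

Let $p$ be a closed point of the smallest $\kb$-subvariety of $\widetilde V$ containing $y_\infty$. Then $p$ lies over $x$, and every Zariski neighbourhood of $p$ contains $y_\infty$. So each element of $\Osh_p$ is defined and bounded at the $y_i$ for large $i$.

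Choose regular parameters $z_1,\dots,z_r$ at $p$ with $\mm_x\Osh_p=(z^w)$, where $w\in\NN^r$. Passing to a subsequence, we may assume that $-\log\|z_j(y_i)\|_v/\log H(y_i)$ has a limit $\rho_j'\in[0,\infty]$ for each $j$. Since $\|z^w(y_i)\|_v\ll d_v(x,y_i)$, we have $\sum_{w_j>0}w_j\rho_j'\geq1/\alpha$. Choose real numbers $0\leq\rho_j\leq\rho'_j$ with $\rho\cdot w=1/\alpha$.

Order $\NN^r$ by the value of $\rho\cdot b$, breaking ties lexicographically. This is a monomial order, hence a well-ordering. Fix a linear form $T$ with $T(x)\neq0$, and let $b(u)$ be the least exponent in the Taylor series of $u/T^{\deg u}$ at $p$. This is a valuation.

The series is divisible by $z^{\ord_x(u)w}$, which gives (b). Since $b(T)=0$ and each $z_j$ is a ratio of forms of equal degree, (c) holds. Finally, let $I\subset\Osh_p$ be the ideal generated by the monomials $z^{b'}$ with $\rho\cdot b'\geq\rho\cdot b(u)$. Finitely many of them generate $I$, and $u/T^{\deg u}\in I\widehat\Osh_p\cap\Osh_p=I$. This gives (a).
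\end{proof}

\section{Differentiating along a subvariety}\label{sec:diff}

Choose linear forms $T_0,\dots,T_{n+1}$ over $k$ such that $R$ is finite over $k[T_0,\dots,T_n]$ and $T_{n+1}$ generates the extension of fraction fields. The minimal polynomial of $T_{n+1}$ is a form $P$ of degree $e$. Put
\[
R'=k[T_0,\dots,T_{n+1}]/(P)\subset R,\qquad g=\partial P/\partial T_{n+1},\qquad U=\{T_0g\neq0\}\subset X.
\]
The element $g$ multiplies the integral closure of $R'$ into $R'$, by Euler's description of the basis dual to the powers of $T_{n+1}$ under the trace. In particular $gR\subset R'$. So $X$ maps to the hypersurface $X'=\{P=0\}\subset\PP^{n+1}$ by a map which is an isomorphism over the image of $U$. The functions $t_j=T_j/T_0$, for $1\leq j\leq n$, are \'etale coordinates on $U$. The complement of $U$ is a hypersurface section of degree $e$.

For $1\leq j\leq n$, extend $\partial/\partial T_j$ from $k[T_0,\dots,T_n]$ to the fraction field of $R$. The derivation $D_j'=g\,\partial/\partial T_j$ preserves $R'$. For $s\in R$ we therefore have $gD'_j(s)=D'_j(gs)-sD'_j(g)\in R$. Thus $D_j=T_0gD'_j$ is a derivation of $R$. It is homogeneous of degree
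\[
c:=2e-2,
\]
and $D_j(T_0^m\varphi)=g^2T_0^m\,\partial\varphi/\partial t_j$ for every rational function $\varphi$ on $X$. By the Leibniz rule,
\begin{equation}\label{eq:leibniz}
\ord_x(D_js)\geq\ord_x(s)-1
\end{equation}
for every form $s$ and every $x\in X(\kb)$, whether or not $x$ lies in $U$. We keep $U$ and $c$ fixed from now on.

For a vector $a$ write $|a|$ for the sum of its entries. We order $\NN^{n-r}$ first by $|a|$ and then lexicographically.

\begin{lemma}\label{lem:leading}
Let $V\subset X_{\kb}$ be an irreducible subvariety of dimension $r<n$ which meets $U$. To each nonzero $s\in\Rb_m$ one can attach $a(s)\in\NN^{n-r}$ and a nonzero form $\Lambda(s)\in\Rb(V)_{m+c|a(s)|}$ with the following properties.
\begin{enumerate}
\item[(a)] We have $a(ss')=a(s)+a(s')$, $\Lambda(ss')=\Lambda(s)\Lambda(s')$, and $|a(s)|=\ord_Vs$. If $a(s)=0$, then $\Lambda(s)=s|_V$.
\item[(b)] The conditions $a(s)\geq a$ and $a(s)>a$ define subspaces $\Rb_m^{\geq a}$ and $\Rb_m^{>a}$. There is a linear map $\Lambda_a\colon\Rb_m^{\geq a}\to\Rb(V)_{m+c|a|}$ with kernel $\Rb_m^{>a}$ which equals $\Lambda$ outside its kernel. If $V$ is defined over $k$, so are these spaces and maps.
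\item[(c)] For every $x\in V(\kb)$ we have $\ord_x\Lambda(s)\geq\ord_x(s)-|a(s)|$.
\item[(d)] Every unit vector of $\NN^{n-r}$ is a value of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Renumber so that $t_1,\dots,t_r$ are algebraically independent on $V$. Let $\partial^a$ and $D^a$ denote the monomials in $\partial/\partial t_{r+1},\dots,\partial/\partial t_n$ and in $D_{r+1},\dots,D_n$, taken in this order.

The local ring $\Osh$ of $X_{\kb}$ along $V$ is regular of dimension $n-r$. It contains the field $\kb(t_1,\dots,t_r)$, over which its residue field $\kb(V)$ is finite. Hence $dt_{r+1},\dots,dt_n$ give a basis of its cotangent space, and the Taylor homomorphism
\[
\Osh\longrightarrow\kb(V)[[\zeta_1,\dots,\zeta_{n-r}]],\qquad\varphi\longmapsto\sum_a\frac{(\partial^a\varphi)|_V}{a!}\,\zeta^a,
\]
induces an isomorphism on the completion of $\Osh$.

For $s=T_0^m\varphi$, let $a(s)$ be the least exponent in this series, and set $\Lambda_a(s)=(D^as)|_V/a!$. The function $D^as/(g^{2|a|}T_0^m)$ is $\partial^a\varphi$ plus a combination of the $\partial^{a'}\varphi$ with $|a'|<|a|$, with coefficients regular on $U$. So for $s\in\Rb_m^{\geq a}$ we have
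\[
\Lambda_a(s)=\bigl(g^{2|a|}T_0^m\,\partial^a\varphi/a!\bigr)\big|_V.
\]
With $\Lambda(s)=\Lambda_{a(s)}(s)$, this gives (a) and (b). Part (c) follows from \eqref{eq:leibniz}. Part (d) holds because the Taylor map is an isomorphism on cotangent spaces.
\end{proof}

\begin{lemma}\label{lem:nadel}
Let $Y_1,\dots,Y_l\subset X_{\kb}$ be irreducible closed subsets which meet $U$ and whose union is defined over $k$. Let $\sigma>0$ and $m\geq1$, and suppose that a nonzero $s\in\Rb_m$ has $\ord_{Y_i}s\geq\sigma m$ for all $i$. Then the $Y_i$ all lie on one hypersurface section of degree at most $n/\sigma+e-1$.
\end{lemma}

\begin{proof}
Let $\pi\colon\widetilde X\to X_{\kb}$ be a projective resolution which is an isomorphism over $U$. The $\QQ$-divisor $G=\frac n{\sigma m}\pi^*\operatorname{div}(s)$ has multiplicity at least $n$ along the strict transform of each $Y_i$. So its multiplier ideal $\mathcal J(G)$ vanishes there \cite[Example 9.3.5]{PAG}.

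For integers $j>n/\sigma$ the class $j\pi^*L-G$ is big and nef. By Nadel vanishing \cite[Theorem 9.4.8]{PAG}, the sheaf $\Osh(K_{\widetilde X}+j\pi^*L)\otimes\mathcal J(G)$ then has no higher cohomology. In this range its $h^0$ is therefore a polynomial in $j$ of degree at most $n$. The polynomial is not zero, because $\pi^*L$ is big. Hence the sheaf has a nonzero section for some $j\leq n/\sigma+n+1$.

The direct image of $\Osh(K_{\widetilde X})$ on $X'$ embeds in the dualizing sheaf $\Osh_{X'}(e-n-2)$, with equality over $U$. We obtain a nonzero section of $\Osh_{X'}(j+e-n-2)$ which vanishes on each $Y_i\cap U$. Since $X'$ is a hypersurface, this section is a form, and its degree is at most $n/\sigma+e-1$. The forms of that degree vanishing on $\bigcup Y_i$ make up a space defined over $k$, so the form may be chosen over $k$.
\end{proof}

\section{An approximation theorem}\label{sec:central}

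Put $\kappa_r=(\frac r{r+1})^r$, a decreasing function of $r$. For $1\leq r\leq n$ define
\[
q_{x,r}(L)=\sup\{\gamma\geq0: f_x(\gamma)>1-\kappa_r\}.
\]
While $\beta_x(L)$ is the mean of the order of vanishing at $x$, the number $q_{x,r}(L)$ is a quantile; for $r=1$ it is the median. By \eqref{eq:f},
\begin{equation}\label{eq:q}
q_{x,r}(L)\geq\kappa_r^{1/n}\,\omega_x(L)\geq\tfrac n{n+1}\,\omega_x(L).
\end{equation}

\begin{theorem}\label{thm:central}
Let $1\leq r<n$, $0<\theta<1$, and $x\in X(\kb)$. There is a hypersurface section $Z$ of degree at most $2ne/\theta+2e$ with the following property. For every place $v$, and every sequence $\yseq$ in $X(k)\setminus Z$ whose Zariski closure has dimension at most $r$,
\[
\alpha_x(\yseq,L)\geq(1-\theta)\,q_{x,r}(L)\geq(1-\theta)\left(\frac r{r+1}\right)^{r/n}\omega_x(L).
\]
\end{theorem}

The proof is at the end of the section. We first recall two results from convex geometry.

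\head{Gr\"unbaum's inequality} \cite{Gr}. A closed half-space containing the centroid of a convex body in $\RR^r$ contains at least the fraction $\kappa_r$ of its volume.

\head{Semigroups.}
Let $\Gamma\subset\ZZ_{>0}\times\NN^n$ be a nonempty semigroup, with level sets $\Gamma_m\subset\NN^n$. The closure $\Delta$ of $\bigcup_m\frac1m\Gamma_m$ is convex. Kaveh and Khovanskii \cite[Theorem 1.6]{KK} prove the following. If $C$ is a compact subset of the relative interior of $\Delta$ and $m$ is large, then $\Gamma$ contains every point of $\{m\}\times mC$ which lies in the group generated by $\Gamma$. Counting lattice points gives two consequences.
\begin{enumerate}
\item[(S1)] If $\Gamma$ generates $\ZZ^{n+1}$ and $\#\Gamma_m=O(m^n)$, then $\Delta$ has nonempty interior and finite volume, so it is bounded.
\item[(S2)] If $\Delta$ is bounded, then $m^{-n}$ times the counting measure of $\frac1m\Gamma_m$ converges weakly to a constant multiple of the Lebesgue measure of $\RR^n$ restricted to $\Delta$.
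\end{enumerate}
In (S2), and for the rest of this section, $m\to\infty$ through the factorials.

\head{Setup.}
Write $q=q_{x,r}(L)$, $\alpha=(1-\theta)q$, and $\sigma=\theta/2e$. Since $n\geq2$, \eqref{eq:q} gives $2q>1$. Hence $\sigma(c\alpha+1)<\sigma(c+2)q=\theta q$, and we may fix $t$ with
\begin{equation}\label{eq:t}
\alpha(1+c\sigma)+\sigma<t<q.
\end{equation}
Call a $k$-subvariety $V$ \emph{bad} if $\dim V\leq r$, if $V$ meets $U$, and if for some place $v$ there is a sequence of $k$-points, generic in $V$, with $d_v(x,y_i)\leq H(y_i)^{-1/\alpha}$. For a graded $k$-subalgebra $A\subset R$ put
\[
\Phi_m(A)=\dim(\Ab_m\cap F_x^{tm})-(1-\kappa_r)\dim\Ab_m.
\]

\begin{lemma}\label{lem:key}
Let $A\subset R$ be a graded $k$-subalgebra, let $V$ be bad, and let $A'$ be the graded subalgebra with $A'_m=\{s\in A_m:\ord_Vs\geq\sigma m\}$. Then $\Phi_m(A')\geq\Phi_m(A)-o(m^n)$.
\end{lemma}

\begin{proof}
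We may assume that $A\neq k$. Let $r'=\dim V$. Take $b$ and $\rho$ from Lemma \ref{lem:valuation}, and $a$ and $\Lambda$ from Lemma \ref{lem:leading}. For a nonzero form $s$ set
\[
\nu(s)=\bigl(a(s),\,b(\Lambda(s))\bigr)\in\NN^{n-r'}\times\NN^{r'}.
\]
This map is additive. By Lemma \ref{lem:leading}(b), it takes exactly $\dim W$ values on each subspace $W\subset\Rb_m$.

Let $\Gamma$ be the semigroup with $\Gamma_m=\nu(\Ab_m\setminus0)$, and let $\Delta$ be its convex set. When $A=R$, the semigroup generates $\ZZ^{n+1}$ by Lemmas \ref{lem:valuation}(c) and \ref{lem:leading}(a,d), so $\Delta$ is bounded by (S1). It is therefore bounded for every $A$. If $\Delta$ has volume zero, then $\dim A_m=o(m^n)$ and there is nothing to prove. So assume that $\Delta$ has positive volume.

Fix $m$, and fix $a\in\NN^{n-r'}$ with $|a|<\sigma m$. The space $\Lambda_a(\Ab_m\cap\Rb_m^{\geq a})$ is defined over $k$ and consists of forms of degree $m+c|a|\leq(1+c\sigma)m$. It has a basis whose values under $b$ are exactly the vectors $b$ with $(a,b)\in\Gamma_m$. By Lemmas \ref{lem:subspace} and \ref{lem:valuation}(a),
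\[
\sum_{b\,:\,(a,b)\in\Gamma_m}\bigl(\rho\cdot b-(1+c\sigma)m\bigr)\leq0.
\]
Let $\chi\geq0$ be a continuous function on $\RR^{n-r'}$ supported in $\{|a|<\sigma\}$. Multiply the last inequality by $m^{-n-1}\chi(a/m)$, sum over $a$, and let $m\to\infty$. By (S2),
\[
\int_\Delta\chi(a)\,(\rho\cdot b-1-c\sigma)\,da\,db\leq0.
\]
Since $\chi$ is arbitrary, for almost every $a$ with $|a|<\sigma$ the slice $\Delta_a\subset\RR^{r'}$ either has volume zero or has its centroid in the half-space $\rho\cdot b\leq1+c\sigma$. By Gr\"unbaum's inequality, the part of $\Delta_a$ outside this half-space has at most the fraction $1-\kappa_{r'}\leq1-\kappa_r$ of its volume. Integrating over $a$ and using (S2) again, we find
\begin{multline}\label{eq:count}
\#\{(a,b)\in\Gamma_m:|a|<\sigma m,\ \rho\cdot b>(1+c\sigma)m\}\\
\leq(1-\kappa_r)\,\#\{(a,b)\in\Gamma_m:|a|<\sigma m\}+o(m^n).
\end{multline}

The cardinality on the right is $\dim A_m-\dim A'_m$. Similarly,
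\[
\dim(\Ab_m\cap F_x^{tm})-\dim(\Ab{}'_m\cap F_x^{tm})
\]
is the number of values $\nu(s)=(a,b)$ with $s\in\Ab_m\cap F_x^{tm}$ and $|a|<\sigma m$. For each such value, Lemmas \ref{lem:valuation}(b) and \ref{lem:leading}(c) and inequality \eqref{eq:t} give
\[
\rho\cdot b\geq\frac{tm-|a|}\alpha>(1+c\sigma)m.
\]
So these values are all counted on the left of \eqref{eq:count}. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:central}]
Since $t<q$, we have $f_x(t)>1-\kappa_r$. Hence $\Phi_m(R)\geq\eta m^n$ for some $\eta>0$ and all large $m$.

Let $V_1,\dots,V_l$ be bad subvarieties, and let $A_m$ be the space of $s\in R_m$ with $\ord_{V_i}s\geq\sigma m$ for all $i$. Applying Lemma \ref{lem:key} $l$ times gives $\Phi_m(A)\geq\eta m^n-o(m^n)$. In particular $A_m\neq0$ for some $m\geq1$. By Lemma \ref{lem:nadel}, some nonzero element of $R_D$ vanishes on $V_1,\dots,V_l$, where $D=\lfloor2ne/\theta\rfloor+e-1$.

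The number $D$ does not depend on the $V_i$, and $R_D$ is finite dimensional. So a single nonzero $s\in R_D$ vanishes on all bad subvarieties. Put $Z=\{T_0gs=0\}$, a hypersurface section of degree $D+e$.

Suppose that a sequence as in the statement had $\alpha_x(\yseq,L)<\alpha$. Then a subsequence would be generic in a bad subvariety, and so would lie in $Z$. This is a contradiction.
\end{proof}

\section{Roth theorems}\label{sec:roth}

\begin{theorem}[Uniform Schmidt type]\label{thm:schmidt}
For every $x\in X(\kb)$ there is a hypersurface section $Z$ of degree at most $7n^4e$ such that, for every place $v$ and every sequence $\yseq$ in $X(k)\setminus Z$,
\[
\alpha_x(\yseq,L)\geq\tfrac n{n+1}\,\omega_x(L)\geq\tfrac n{n+1}\,\ep_x(L).
\]
Equivalently, for every $v$ and every $\delta>0$, only finitely many $y\in X(k)\setminus Z$ satisfy $d_v(x,y)<H(y)^{-(\frac{n+1}{n\omega_x(L)}+\delta)}$.
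\end{theorem}

\begin{proof}
A sequence which is generic in $X$ has $\alpha_x(\yseq,L)\geq\beta_x\geq\frac n{n+1}\omega_x$, by Corollary \ref{cor:beta}. This settles the case $n=1$. For $n\geq2$ it remains to treat sequences on proper subvarieties.

For $u>0$ we have $\log(1+\frac1u)=-\log(1-\frac1{u+1})\geq\frac1{u+1}+\frac1{2(u+1)^2}$. Therefore
\[
\log\frac{\kappa_{n-1}}{\kappa_n}=\int_{n-1}^n\left(\log\Bigl(1+\frac1u\Bigr)-\frac1{u+1}\right)du\geq\frac1{2n(n+1)},
\]
and so $\kappa_{n-1}^{1/n}>\bigl(1+\frac1{2n^2(n+1)}\bigr)\frac n{n+1}$. With $\theta=1/(2n^3+2n^2+1)$ this reads $(1-\theta)\kappa_{n-1}^{1/n}>\frac n{n+1}$.

Apply Theorem \ref{thm:central} with this $\theta$ and with $r=n-1$. The resulting $Z$ has degree at most $(4n^4+4n^3+2n+2)e\leq7n^4e$. The equivalence of the two statements follows from the remarks at the start of \S\ref{sec:generic}.
\end{proof}

Because the degree of $Z$ is controlled, so is the induction on dimension. Below, the degree of a closed subset of $\PP^N$ is the sum of the degrees of its components.

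\begin{theorem}\label{thm:flag}
For every $x\in X(\kb)$ and $1\leq r\leq n+1$ there is a closed subset $Z_r\subset X$, defined over $k$, of dimension less than $r$ and degree at most $(7n^4e)^{2^{n+1-r}}$, such that for every place $v$ and every sequence $\yseq$ in $X(k)\setminus Z_r$,
\[
\alpha_x(\yseq,L)\geq\tfrac r{r+1}\,\ep_x(L).
\]
\end{theorem}

\begin{proof}
Take $Z_{n+1}=X$. Suppose that $Z_{r+1}$ has been constructed and is empty or of pure dimension $r$. In each $k$-irreducible component $Y$ of $Z_{r+1}$ we choose a hypersurface section $Z_Y$ of degree at most $7n^4\deg Y$.

If $x\notin Y$, take $Z_Y=\emptyset$. If $x\in Y$ and $Y$ is geometrically irreducible, use Theorem \ref{thm:schmidt} on $Y$, recalling that $\ep_{x,Y}\geq\ep_x$. In the remaining case, the first paragraph of \S\ref{sec:diff} still gives a hypersurface section of degree $\deg Y$ with smooth complement. That complement has no $k$-points, since a smooth irreducible variety with a $k$-point is geometrically irreducible.

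Let $Z_r$ be the union of the $Z_Y$. A sequence outside $Z_r$ has a subsequence which lies either outside $Z_{r+1}$ or in some $Y\setminus Z_Y$. In both cases the required inequality holds. By B\'ezout's theorem, $\deg Z_r\leq7n^4(\deg Z_{r+1})^2$, which gives the stated bound.
\end{proof}

\begin{corollary}[Roth type]\label{cor:roth}
Either $\alpha_x(L)\geq\frac23\ep_x(L)$, or $\alpha_x(L)$ is computed on a $k$-rational curve through $x$ of degree at most $(7n^4e)^{2^{n-1}}$. If $X_{\kb}$ is not uniruled, there is a dense open subset of $X$, independent of the number field and the place, at all of whose algebraic points $\alpha_x(L)\geq\frac23\ep_x(L)$.
\end{corollary}

\begin{proof}
Suppose that $\alpha_x(L)<\frac23\ep_x(L)$. By Theorem \ref{thm:flag}, $\alpha_x(L)$ is computed on $Z_2$, hence on one of its components. A curve with a finite approximation constant is $k$-rational (see the proof of \cite[Lemma 3.5]{MR}).

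The nonconstant maps $\PP^1\to X_{\kb}$ of bounded degree form a scheme of finite type. If $X_{\kb}$ is not uniruled, their images therefore lie in a proper closed subset.
\end{proof}

The next statement plays the role of the hypothesis of linear independence in Schmidt's theorem.

\begin{proposition}\label{prop:general}
If $x$ lies on no hypersurface section of degree at most $4ne^{n-1}$, then $\alpha_x(L)\geq\beta_x(L)$.
\end{proposition}

\begin{proof}
Suppose that $\alpha_x(L)<\beta_x$. By Corollary \ref{cor:beta} there is a geometrically irreducible $k$-subvariety $V\ni x$, of some dimension $1\leq r<n$, with $\frac r{r+1}\omega_{x,V}\leq\beta_{x,V}<\beta_x$. B\'ezout's theorem gives $\beta_x\leq\tau_x\leq e$. Hence $\deg V/\mult_xV<3e^{n-1}$.

If $x\notin U$, then $x$ lies on a hypersurface section of degree $e$. Otherwise, consider the cone over $V$ whose vertex is a general $k$-linear space of dimension $N-r-2$. It is a hypersurface of degree $\deg V$ which does not contain $X$, and it has multiplicity at least $\mult_xV$ at $x$ and at each conjugate of $x$. By Lemma \ref{lem:nadel}, these points lie on a hypersurface section of degree at most $3ne^{n-1}+e$. Both cases contradict the hypothesis.
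\end{proof}

\section{Simultaneous approximation}\label{sec:simul}

\begin{theorem}\label{thm:boundary}
Let $S$ be a finite set of places of $k$. For $v\in S$ let $x_v\in X(\kb)$ and $\lambda_v>0$, and suppose that $\sum_v\beta_{x_v}(L)\lambda_v\geq1$. Then there is a proper closed subset $Z\subset X$ such that, for every $\delta>0$, only finitely many $y\in X(k)\setminus Z$ satisfy
\[
d_v(x_v,y)\leq H(y)^{-(\lambda_v+\delta)}\quad\text{for all }v\in S.
\]
\end{theorem}

\begin{theorem}\label{thm:product}
Let $\Sigma\subset X(\kb)$ be finite. There is a proper closed subset $Z\subset X$ such that for every finite extension $K/k$, every finite set $S$ of places of $K$, every choice of $x_v\in\Sigma$ for $v\in S$, and every $\delta>0$, only finitely many $y\in X(K)\setminus Z$ satisfy
\begin{equation}\label{eq:product}
\prod_{v\in S}d_v(x_v,y)^{\omega_{x_v}(L)}<H(y)^{-\left(\frac{n+1}n+\delta\right)}.
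\end{equation}
\end{theorem}

In both theorems it is enough to find $Z$ over $\kb$, since we may then add its conjugates. We first set up a language which does not mention the number field.

Let $\Sigma\subset X(\kb)$ be finite and Galois stable. For $\xi\in\RR_{\geq0}^\Sigma$ write
\[
\mu_\xi=\sum_x\xi_x\mu_x,\qquad\beta_\xi(V)=\sum_x\xi_x\beta_{x,V},
\]
where the sums run over the support of $\xi$. A \emph{$\xi$-sequence} is a sequence $\yseq$ in $X(K)$, for some finite extension $K/k$, with the following property. There are finitely many places $v$ of $K$, points $x_v\in\Sigma\cap X(K)$, and numbers $\lambda_v>0$ such that
\[
d_v(x_v,y_i)\leq H(y_i)^{-\lambda_v+o(1)}\quad\text{for all }v,\qquad\sum_{v\,:\,x_v=x}\lambda_v\geq\xi_x\quad\text{for all }x\in\Sigma.
\]

If $K$ is replaced by a finite Galois extension $K'$, the inequality at $v$ gives one at each $w\mid v$, with exponent $\lambda_v[K'_w:K_v]/[K':K]$. These exponents add up to $\lambda_v$, so $K$ may be enlarged freely. The same holds when $x_v$ is defined over $K'$ but not over $K$, except that the target at $w$ is then a conjugate of $x_v$ (compare \cite[\S8]{MR}). Conjugate points have the same $\beta$ and the same $\omega$.

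Suppose that a $\xi$-sequence is generic in $V$. Applying Corollary \ref{cor:beta} over a sufficiently large field, we see that $V$ contains the support of $\xi$, and that
\begin{equation}\label{eq:xi}
\mu_\xi(W)\leq m\ \text{ for all nonzero }W\subset\Rb(V)_m,\qquad\beta_\xi(V)\leq1.
\end{equation}

\begin{proposition}\label{prop:dichotomy}
For each nonzero $\xi\in\RR_{\geq0}^\Sigma$ at least one of the following holds.
\begin{enumerate}
\item[(a)] There are a proper closed subset $Z$ and a number $B>\beta_\xi(X)$ such that, for $s>1/B$, no $s\xi$-sequence lies outside $Z$.
\item[(b)] Every irreducible $V\subset X_{\kb}$ of positive dimension which meets $U$ and contains the support of $\xi$ satisfies
\[
\beta_\xi(V)\geq\sum_x\xi_x\int_0^{\tau_x}f_{x,V}(\gamma)\,d\gamma\geq\beta_\xi(X).
\]
Here $\tau_x$ is computed on $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Give each subquotient $Q$ of $\Rb_m$ the filtrations induced by the $F_x^\bullet$, and use them to define $\mu_\xi(Q)$. Then $\mu_\xi(Q)\dim Q$ is additive in short exact sequences.

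Suppose first that $\mu_\xi(W)>m\beta_\xi(X)$ for some $m\geq1$ and some $W\subset\Rb_m$. As in \cite{FW}, choose $W\subset\Rb_m$ for which $\mu_\xi(W)=mB$ is maximal, and let $Z$ be its base locus. Suppose that an $s\xi$-sequence is generic in some $V\not\subset Z$. The kernel of $W\to W|_V$ is zero or has slope at most $mB$, so the quotient has slope at least $mB$. Restriction does not lower orders, so $\mu_\xi(W|_V)\geq mB$. Now \eqref{eq:xi} gives $sB\leq1$. This proves (a).

Suppose instead that $\mu_\xi(W)\leq m\beta_\xi(X)$ for all $m$ and $W$. Let $V$ be as in (b); we may assume that $r=\dim V<n$. By Lemma \ref{lem:leading}(d) there are forms $s_1,\dots,s_{n-r}$ whose values under $a$ are the unit vectors. After multiplying by powers of $T_0$, we may assume that they have a common degree $c'$. Fix $0<\sigma<1/c'$, and put
\[
m^-=\lfloor(1-c'\sigma)m\rfloor,\qquad m^+=\lceil(1+c\sigma)m\rceil,\qquad Q_a=\Rb_m^{\geq a}/\Rb_m^{>a}\quad(|a|<\sigma m).
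\]
The multiples of $\prod s_j^{a_j}$ show that $\dim Q_a\geq\dim\Rb(V)_{m^-}$. Hence $\sum_a\dim Q_a\gg m^n$.

The $Q_a$ are the graded pieces of the quotient of $\Rb_m$ by the subspace $\{\ord_V\geq\sigma m\}$. That subspace is zero or has slope at most $m\beta_\xi(X)$, while $\mu_\xi(\Rb_m)=m\beta_\xi(X)+o(m)$. By additivity, for each large $m$ there is an $a$ with
\[
\mu_\xi(Q_a)\geq m\beta_\xi(X)-o(m).
\]

The map $\Lambda_a$, followed by multiplication by a power of $T_0$, embeds $Q_a$ in $\Rb(V)_{m^+}$. By Lemma \ref{lem:leading}(c) it sends the $j$-th step of the filtration at $x$ into $F_x^{j-\sigma m}$. That step is zero for $j>\tau_xm$. Therefore
\[
\mu_x(Q_a)\leq\frac1{\dim\Rb(V)_{m^-}}\sum_{1\leq j\leq\tau_xm}\dim\bigl(\Rb(V)_{m^+}\cap F_x^{j-\sigma m}\bigr).
\]
Let $m\to\infty$. With $f_{x,V}=1$ on negative arguments, we obtain
\[
\beta_\xi(X)\leq\left(\frac{1+c\sigma}{1-c'\sigma}\right)^r\sum_x\xi_x\int_0^{\tau_x}f_{x,V}\left(\frac{\gamma-\sigma}{1+c\sigma}\right)d\gamma.
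\]
Letting $\sigma\to0$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Let $\Sigma$ be the set of conjugates of the $x_v$. Passing to a Galois extension over which they are all defined turns the $\lambda_v$ into a weight $\xi$ with $\beta_\xi(X)\geq1$. This weight does not depend on $\delta$. For any $\delta>0$, infinitely many solutions would form an $s\xi$-sequence with $s>1$.

In case (a) of Proposition \ref{prop:dichotomy}, take the $Z$ given there. In case (b), take $Z=X\setminus U$. A subsequence of an $s\xi$-sequence in $U$ would be generic in some $V$ with $s\beta_\xi(V)\geq s\beta_\xi(X)>1$, contrary to \eqref{eq:xi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Enlarge $\Sigma$ so that it is Galois stable. Let $\Xi$ be the compact simplex of those $\xi\in\RR^\Sigma_{\geq0}$ with $\frac n{n+1}\sum\xi_x\omega_x=1$. On $\Xi$ we have $\beta_\xi(X)\geq1$.

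Suppose that \eqref{eq:product} has infinitely many solutions. Pass to a subsequence along which each ratio $-\log d_v(x_v,y_i)/\log H(y_i)$ converges in $[0,\infty]$. This is an $s\xi$-sequence for some $\xi\in\Xi$ and $s>1$. By \eqref{eq:xi} no subsequence of it is generic in $X$, so some subsequence is generic in a proper subvariety. It therefore suffices to prove the following.

\smallskip\noindent
\emph{Claim. For each $\xi\in\Xi$ there are a proper closed subset $Z_\xi$ and a number $0<s_\xi<1$ such that no $s_\xi\xi$-sequence outside $Z_\xi$ is generic in a proper subvariety of $X$.}

\smallskip
Indeed, $\{\xi'\in\Xi:\xi'\geq s_\xi\xi\}$ is a neighbourhood of $\xi$ in $\Xi$. Finitely many of these cover $\Xi$, and we take $Z$ to be the union of the corresponding $Z_\xi$.

In case (a) of Proposition \ref{prop:dichotomy} the claim holds because $B>1$. In case (b), take $Z_\xi=X\setminus U$. By \eqref{eq:xi}, it is enough to bound $\beta_\xi(V)$ below by a constant greater than $1$, for all $V\neq X$ as in (b). This is immediate if $\beta_\xi(X)>1$.

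Otherwise $\beta_x=\frac n{n+1}\omega_x$ for every $x$ in the support of $\xi$. By \cite[Theorem 9.1]{MR}, this equality implies $\ep_x=\omega_x=\tau_x$. Let $r=\dim V$, and put
\[
p_x=\tfrac n{n+1}\,\xi_x\omega_x,\qquad u_x=(\omega_x/\omega_{x,V})^r,\qquad u=\tfrac{r+1}{n+1}<1,
\]
so that $\sum p_x=1$. Since $\ep_{x,V}\geq\ep_x=\tau_x$, the case of equality in \eqref{eq:f}, applied on $V$, gives
\[
\int_0^{\tau_x}f_{x,V}(\gamma)\,d\gamma=\omega_x\Bigl(1-\frac{u_x}{r+1}\Bigr).
\]
The second inequality in (b) thus says that $\sum p_xu_x\leq u$. By convexity,
\[
\beta_\xi(V)\geq\frac r{r+1}\sum_x\xi_x\omega_{x,V}=\frac{n+1}n\cdot\frac r{r+1}\sum_xp_xu_x^{-1/r}\geq\frac{n+1}n\cdot\frac r{r+1}\,u^{-1/r}.
\]
The inequality of arithmetic and geometric means gives $ru^{-1/r}+u>r+1$, that is, $\frac r{r+1}u^{-1/r}>\frac n{n+1}$. So the last bound exceeds $1$. It depends only on $n$ and $r$, which proves the claim.
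\end{proof}

\section{Sharpness of the bounds}\label{sec:examples}

In this section $k=\QQ$ and $v$ is the real place. The constant $\frac n{n+1}$ in Theorem \ref{thm:schmidt} is already optimal on $\PP^n$. We show that the constants of Theorem \ref{thm:central} are optimal too, as is the linear growth of the degree in Theorem \ref{thm:schmidt}.

\begin{proposition}\label{prop:sharp}
For all $1\leq r<n$ there are a variety $X$ of dimension $n$ and a point $x\in X(\overline\QQ)$ with the following property. Outside any proper closed subset of $X$ there is a sequence of rational points, lying on an $r$-dimensional subvariety, with $\alpha_x(\yseq,L)\leq(\frac r{r+1})^{r/n}\omega_x(L)$.
\end{proposition}

\begin{proof}
Let $K\subset\RR$ be a number field of degree $r+1$, and identify $K$ with $\QQ^{r+1}$. Its embeddings become independent linear forms $\ell_0,\dots,\ell_r$ in variables $u_0,\dots,u_r$, with $\ell_0$ the given embedding. The point $p_0\in\PP^r$ defined by $\ell_1=\dots=\ell_r=0$ is real and irrational.

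Let $Y$ be the weighted projective space with coordinates $u_0,\dots,u_r$ of weight $1$ and $z_1,\dots,z_{n-r}$ of weight $r+1$. The point $p=(p_0,0)$ is a smooth point of $Y$. Consider the monomials of weight $2r+2$ in the $\ell_i$ and $z_j$, and omit those in which some $\ell_i$ has exponent strictly between $r+2$ and $2r+2$. The remaining ones span a linear system defined over $\QQ$.

This system contains all $\ell_i^{2r+2}$ and $z_j^2$, so it defines a finite morphism $\psi$ from $Y$ onto a variety $X$. It contains $z_1$ times every form of weight $r+1$, so $\psi$ is birational. Hence
\[
e=(2r+2)^n/(r+1)^{n-r}=2^n(r+1)^r.
\]
Let $x=\psi(p)$. Then $\psi^{-1}(x)=\{p\}$, and in the chart $\ell_0=1$ we have
\[
\mm_x\Osh_{Y,p}=(\ell_1,\dots,\ell_r)^r+(z_1,\dots,z_{n-r}).
\]
Since $\psi$ is finite and birational, $\mult_xX$ is the multiplicity of this ideal, namely $r^r$. Therefore $(\frac r{r+1})^{r/n}\omega_x(L)=2$.

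For $w\in\QQ^{n-r}$ define $\iota_w\colon\PP^r\to X$ by $u\mapsto\psi(u,\ell_0(u)\cdots\ell_r(u)\,w)$. These maps are finite and defined over $\QQ$, and the union of their images is dense. Each pulls $L$ back to $\Osh(2r+2)$, and pulls $\mm_x$ back into $\mm_{p_0}^r$. Given a proper closed subset $Z\subset X$, choose $w$ such that $Z'=\iota_w^{-1}(Z)$ is not all of $\PP^r$.

By Dirichlet's theorem there is a sequence $\{u_i\}$ in $\PP^r(\QQ)$ with $d_v(p_0,u_i)\ll H(u_i)^{-(r+1)/r}$. We may assume that it is generic in some subvariety $V$. The group $K^\times$ acts linearly on $\PP^r$, fixes $p_0$, and is transitive on $\PP^r(\QQ)$. After applying one of its elements we may assume that $V\not\subset Z'$, and then that no $u_i$ lies in $Z'$.

The points $y_i=\iota_w(u_i)$ lie outside $Z$ and satisfy
\[
d_v(x,y_i)\ll H(u_i)^{-(r+1)}\ll H(y_i)^{-1/2}.
\]
After removing repetitions, they form a sequence with $\alpha_x(\yseq,L)\leq2$.
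\end{proof}

\noindent{\bf Remark.}
In this example $x$ is a smooth point when $r=1$ and a singular point when $r\geq2$. We do not know the best constant at smooth points when $2\leq r<n$.

\begin{proposition}\label{prop:degree}
For all $n\geq2$ and $j\geq1$ there are a hypersurface $X\subset\PP^{n+1}$ of degree $e=3j$ and a point $x\in X(\QQ)$ such that every hypersurface section $Z$ with the approximation property of Theorem \ref{thm:schmidt} has degree at least $e/3$.
\end{proposition}

\begin{proof}
Put $Q(T)=\prod_{l=1}^j(T-lT_0)$, and let $X$ be given by
\[
T_{n+1}^{2j}\,Q(T_1)=T_2^{2j}\,Q(T_2).
\]
It is geometrically irreducible, by Eisenstein's criterion at $T_2-T_0$. The point $x=[0:\dots:0:1]$ has multiplicity $j$, so $\frac n{n+1}\omega_x(L)=\frac n{n+1}3^{1/n}>1$.

The hypersurface $X$ contains the $j^2$ linear spaces $\{T_1=lT_0,\ T_2=l'T_0\}$ with $1\leq l,l'\leq j$, and they all pass through $x$. Each line through $x$ defined over $\QQ$ carries a sequence with approximation constant $1$ \cite[Lemma 2.13]{MR}. So $Z$ contains all such lines in these spaces, and hence contains the spaces themselves. A polynomial of degree less than $j$ which vanishes on a $j\times j$ grid is zero. Therefore $Z$ has degree at least $j$.
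\end{proof}

\begin{thebibliography}{EKL}

\bibitem[BG]{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem[CZ]{CZ} P. Corvaja and U. Zannier, \emph{On a general Thue's equation}, Amer. J. Math. 126 (2004), 1033--1055.

\bibitem[EKL]{EKL} L. Ein, O. K\"uchle, and R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995), 193--219.

\bibitem[EF]{EF} J.-H. Evertse and R. G. Ferretti, \emph{A generalization of the Subspace Theorem with polynomials of higher degree}, in Diophantine Approximation, Dev. Math. 16, Springer, 2008, 175--198.

\bibitem[FW]{FW} G. Faltings and G. W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. 116 (1994), 109--138.

\bibitem[Gr]{Gr} B. Gr\"unbaum, \emph{Partitions of mass-distributions and of convex bodies by hyperplanes}, Pacific J. Math. 10 (1960), 1257--1261.

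\bibitem[HL]{HL} G. Heier and A. Levin, \emph{A generalized Schmidt subspace theorem for closed subschemes}, Amer. J. Math. 143 (2021), 213--226.

\bibitem[KK]{KK} K. Kaveh and A. G. Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. 176 (2012), 925--978.

\bibitem[LM]{LM} R. Lazarsfeld and M. Musta\c t\u a, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 783--835.

\bibitem[MR]{MR} D. McKinnon and M. Roth, \emph{Seshadri constants, Diophantine approximation, and Roth's theorem for arbitrary varieties}, Invent. Math. 200 (2015), 513--583; arXiv:1306.2976.

\bibitem[PAG]{PAG} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I, II}, Springer, 2004.

\bibitem[RV]{RV} M. Ru and P. Vojta, \emph{A birational Nevanlinna constant and its consequences}, Amer. J. Math. 142 (2020), 957--991.

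\bibitem[RW]{RW} M. Ru and J. T.-Y. Wang, \emph{A subspace theorem for subvarieties}, Algebra Number Theory 11 (2017), 2323--2337.

\bibitem[Vo]{Vo} P. Vojta, \emph{A refinement of Schmidt's subspace theorem}, Amer. J. Math. 111 (1989), 489--518.

\end{thebibliography}

\end{document}
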